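\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Noise induced maximal entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that noise acting on one two-level atom can drive two other atoms, or two chains of $N$ atoms, into an exactly maximally entangled state. The atoms couple to the noisy atom and to one further atom that decays into the vacuum, through static two-body interactions that conserve the number of excitations. They relax to $N$ singlets from every initial state, for all nonzero coupling strengths, and for every Markovian noise able to excite the noisy atom, including white or squeezed noise of any intensity. We also prove that when the spontaneous emission of the two atoms is the only cold reservoir, white noise cannot sustain a concurrence of $0.505$, however many mediators are used. In our scheme spontaneous emission lowers the fidelity at most linearly. For one weakly coupled pair we obtain the fidelity in closed form and find exactly one optimal noise intensity.
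\end{abstract}

\maketitle

Maximally entangled pairs of two-level atoms are the basic resource for teleportation and many other tasks of quantum information processing \cite{bennett}. They are usually prepared with coherent fields and then degraded by the environment. Thermal noise costs much less than a coherent field, since it needs neither a phase reference nor timing. It is therefore of interest, both in principle and in practice, to know how much entanglement noise can create and maintain when it is the only source of energy.

Many ways of dealing with the environment have been proposed. Error correction \cite{shor} and decoherence-free subspaces \cite{lidar} protect a state from it, whereas reservoir engineering uses it to prepare the state \cite{kraus,shankar}, generally with the help of coherent driving. Plenio and Huelga found that white noise can replace the drive \cite{plenio}. Chen, Yi, Song and Zhou \cite{chen} then considered two atoms coupled to a third one that is exposed to white or squeezed noise. Their simulations show a finite-time entanglement that is largest at an intermediate noise intensity. Two qubits between a hot and a cold bath also become weakly entangled \cite{brask}, and heralding can make such entanglement maximal \cite{tavakoli}.

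More recent work comes close to maximal entanglement without heralding. Poulsen {\it et al.} \cite{poulsen} found numerically an almost pure singlet in a network of six spins between a hot and a cold bath. There the asymmetry that feeds the singlet also makes it leak. Khandelwal {\it et al.} \cite{khandelwal} obtained Bell and W states in the limit of infinite chemical potential and infinite Coulomb repulsion, and asked whether high-dimensional entanglement can be produced in a similar setting. Agust\'{\i} {\it et al.} \cite{agusti} approach a Bell state with filtered thermal light as its bandwidth vanishes and its temperature diverges. Longstaff \cite{longstaff} obtained Bell violations for qubits with no level splitting. Many Bell pairs can be generated by a single incoherent pump \cite{revathy}, provided that the pump only excites, the initial state is prescribed, and three-body couplings are available. Two questions remain: (1) can noise of finite intensity make an exactly maximally entangled state, of arbitrary dimension, the unique stationary state at finite couplings, and (2) how far can the arrangement of Ref.~\cite{chen} go by itself? We answer both analytically.

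Our system consists of two chains of two-level atoms, $A_1,\dots,A_N$ and $B_1,\dots,B_N$, and two mediators $D$ and $E$. All atoms have the same frequency. The noise acts on $D$, and $E$ decays into the vacuum at the rate $2\kappa$. We write $\sigma_i^+=|e\rangle_i\langle g|$ and $n_i=\sigma_i^+\sigma_i^-$, and introduce for each pair the collective operators
\begin{equation}
J_j^\pm=\sigma_{A_j}^\pm+\sigma_{B_j}^\pm,\qquad
I_j^\pm=\sigma_{A_j}^\pm-\sigma_{B_j}^\pm .
\end{equation}
In the interaction picture, with $\hbar=1$, the Hamiltonian is
\begin{align}
H={}&g_D(\sigma_D^+J_1^-+h.c.)+g_E(\sigma_E^+J_1^-+h.c.)\nonumber\\
&+n_E(\chi_An_{A_1}+\chi_Bn_{B_1})+\sum_{j=1}^{N-1}H_j,\label{H}\\
H_j={}&\lambda_j(\sigma_{A_j}^+\sigma_{A_{j+1}}^-
-\sigma_{B_j}^+\sigma_{B_{j+1}}^-+h.c.),\nonumber
\end{align}
with real couplings. The chains do not interact directly. The minus sign in $H_j$ can be removed by changing the phase of every second $B$ atom. We set $\chi=(\chi_A-\chi_B)/2$. One of the two dispersive shifts may vanish, since we only need $\chi\neq0$. The state obeys
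\begin{equation}
\dot\rho={\cal L}\rho=-i[H,\rho]+2\kappa{\cal D}[\sigma_E^-]\rho
+\sum_k{\cal D}[L_k]\rho,\label{ME}
\end{equation}
where ${\cal D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and the $L_k$ act on $D$. For white noise of intensity $n_T$ \cite{gardiner},
\begin{equation}
L_1=\sqrt{2\gamma_D(n_T+1)}\,\sigma_D^-,\quad
L_2=\sqrt{2\gamma_Dn_T}\,\sigma_D^+ .\label{white}
\end{equation}
For $N=1$ and without $E$, this is the model of Ref.~\cite{chen} with equal couplings, apart from the spontaneous emission of $A$ and $B$, which we restore below.

For each pair we use the basis $|0\rangle=|gg\rangle$, $|2\rangle=|ee\rangle$, $|T\rangle=(|eg\rangle+|ge\rangle)/\sqrt2$ and $|S\rangle=(|eg\rangle-|ge\rangle)/\sqrt2$. The target is $|\Psi\rangle=|S\rangle^{\otimes N}$, a maximally entangled state of the two chains with Schmidt rank $2^N$. Let
\begin{equation}
P=|\Psi\rangle\langle\Psi|\otimes 1_D\otimes|g\rangle_E\langle g| .
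\end{equation}
Our main result is the following. {\it Let $\kappa>0$, let $g_D$, $g_E$, $\chi$ and all $\lambda_j$ be nonzero, and suppose that}
\begin{equation}
\sum_k|\langle e|L_k|g\rangle|^2>0 .\label{cond}
\end{equation}
{\it Then for every $N\ge1$ and every initial state,}
\begin{equation}
\lim_{t\to\infty}{\rm Tr}[P\rho(t)]=1 .\label{main}
\end{equation}
The two chains thus end up sharing exactly $N$ ebits, with only two dissipative atoms for any $N$. No resonance condition on $\chi$ and no hierarchy of rates is required.

The left side of Eq.~(\ref{cond}) is the rate at which the noise excites $D$ from its ground state. For white noise it equals $2\gamma_Dn_T$, so any $n_T>0$ suffices. Squeezed noise with $|M|^2\le n_T(n_T+1)$, where $M$ is the squeezing parameter \cite{gardiner}, is described by $L_k=a_k\sigma_D^-+b_k\sigma_D^+$ with $\sum_k|b_k|^2=2\gamma_Dn_T$. It is covered too, including the case of perfect squeezing. In both cases $D$ relaxes to its own unique stationary state once the singlets have formed, so the stationary state of the whole system is unique. Equation~(\ref{cond}) also answers, for the present system, the question of Ref.~\cite{chen} about other kinds of noise: every Markovian noise that can excite $D$ prepares the same state.

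The mechanism is simple. A singlet is invisible to both mediators. A pair in a triplet state absorbs quanta from $D$ and passes them to $E$. While $E$ is excited, it shifts $A_1$ relative to $B_1$ and rotates $|T\rangle$ into $|S\rangle$. When $E$ decays, the shift disappears and the singlet is trapped. The atom $E$ therefore performs autonomously the symmetry-breaking jump feedback that Carvalho and Hope proposed for laser-driven atoms \cite{carvalho}. That mirrored chains can replicate an entangled pair is also known \cite{zippilli,lingenfelter}. What has to be proved is that the noise always completes the task, so that no other stationary state exists.

To this end we write $H_j=\frac12\lambda_j(J_j^+I_{j+1}^-+I_j^+J_{j+1}^-+h.c.)$. With $\mu_j=\lambda_j/\sqrt2$ this gives
\begin{align}
H_j|S,x\rangle&=\mu_j\big(|0,J^+x\rangle-|2,J^-x\rangle\big),\nonumber\\
H_j|2,x\rangle&=\mu_j\big(|T,I^+x\rangle-|S,J^+x\rangle\big),\nonumber\\
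H_j|T,x\rangle&=\mu_j\big(|2,I^-x\rangle+|0,I^+x\rangle\big),\nonumber\\
H_j|0,x\rangle&=\mu_j\big(|T,I^-x\rangle+|S,J^-x\rangle\big).\label{hop}
\end{align}
Here the first label refers to pair $j$, $x$ is any state of the pairs that follow, and $J^\pm$, $I^\pm$ act on pair $j+1$. Since $J^\pm|S\rangle=0$, we have $HP=PH=0$, and the adjoint Liouvillean gives
\begin{equation}
{\cal L}^\dagger P=2\kappa\,|\Psi\rangle\langle\Psi|\otimes1_D\otimes n_E\ge0 .
\end{equation}
Hence $\exp(t{\cal L}^\dagger)P$ increases to a limit $P_\infty$ with $P\le P_\infty\le1$ and ${\cal L}^\dagger P_\infty=0$. Equation~(\ref{main}) says that $P_\infty=1$.

We first reduce this to an algebraic statement, following the invariant-subspace method of Ref.~\cite{ticozzi}. Suppose that the smallest eigenvalue $m$ of $P_\infty$ is less than one, and let $W$ be its eigenspace. Then $W$ is orthogonal to the range of $P$. The operator $O=P_\infty-m\ge0$ satisfies
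\begin{equation}
0={\cal L}^\dagger O=i(G^\dagger O-OG)+\sum_LL^\dagger OL ,
\end{equation}
where $L$ runs over the $L_k$ and $\sqrt{2\kappa}\,\sigma_E^-$, and $G=H-\frac i2\sum_LL^\dagger L$. Taking the expectation value in $w\in W$ gives $OLw=0$ for every $L$. Applying the equation to $w$ then gives $OGw=0$. Thus $U=W^\perp$ is a proper subspace that contains the range of $P$ and is invariant under $G^\dagger$, $\sigma_E^+$ and all $L_k^\dagger$. We will reach a contradiction by showing that such a subspace is the whole space.

Let $Y$ be the space of vectors $y$ of the chains and $E$ for which both $y|g\rangle_D$ and $y|e\rangle_D$ lie in $U$. It is invariant under $\sigma_E^+$, so it contains $|\Psi,g\rangle$ and $|\Psi,e\rangle$. By Eq.~(\ref{cond}), some $L_k^\dagger|e\rangle_D$ has a component along $|g\rangle_D$. Therefore $y|e\rangle_D\in U$ already implies $y\in Y$. This is the only property of the noise that we use. Define
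\begin{equation}
K=H-g_D(\sigma_D^+J_1^-+h.c.)+i\kappa n_E ,
\end{equation}
which does not act on $D$. For $y\in Y$ we apply $G^\dagger$ to $y|e\rangle_D$ and $y|g\rangle_D$, and discard the terms acting on $D$ alone, which lie in $U$. We find
\begin{align}
Ky\,|e\rangle_D+g_DJ_1^+y\,|g\rangle_D&\in U,\label{u1}\\
Ky\,|g\rangle_D+g_DJ_1^-y\,|e\rangle_D&\in U.\label{u2}
\end{align}
Two rules follow.

(i) {\it If $y$ and $J_1^+y$ are in $Y$, so are $Ky$ and $J_1^-y$.} Indeed, Eq.~(\ref{u1}) gives $Ky\in Y$, and then Eq.~(\ref{u2}) gives $J_1^-y\in Y$.

(ii) {\it If $y\in Y$ and $n_Ey=y$, then $J_1^+y\in Y$.} Indeed, $\sigma_E^+$ maps the vector in Eq.~(\ref{u1}) to $g_EJ_1^+y\,|e\rangle_D$.

We now write $|a,x,e\rangle$ and $|a,x,g\rangle$ for pair $1$ in the state $a$, the pairs $2,\dots,N$ in the state $x$, and $E$ excited or unexcited. Let $H'=\sum_{j\ge2}H_j$ and $|\Psi'\rangle=|S\rangle^{\otimes(N-1)}$. For $N=1$, $x$ is a number and $\mu_1=0$. The operator $Z=n_{A_1}-n_{B_1}$ exchanges $|S\rangle$ and $|T\rangle$ and annihilates $|0\rangle$ and $|2\rangle$. We have
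\begin{align}
K|a,x,e\rangle={}&H_1|a,x,e\rangle+|a,(H'+z_a)x,e\rangle\nonumber\\
&+\chi|Za,x,e\rangle+g_E|J_1^+a,x,g\rangle,\label{Ke}\\
K|a,x,g\rangle={}&H_1|a,x,g\rangle+|a,H'x,g\rangle\nonumber\\
&+g_E|J_1^-a,x,e\rangle,\label{Kg}
\end{align}
where the $z_a$ are numbers whose values play no role.

By (i) and (ii), the vectors of $Y$ with $E$ excited form a space that is invariant under $J_1^\pm$ and is mapped into $Y$ by $K$. Together with the identity, $J_1^\pm$ generate $|S\rangle\langle S|$ and all $|a\rangle\langle b|$ with $a,b\in\{0,T,2\}$. That space is therefore spanned by $|S,x,e\rangle$ with $x$ in some subspace $X_S$, and by $|0,x,e\rangle$, $|T,x,e\rangle$, $|2,x,e\rangle$ with $x$ in some subspace $X_T$. Moreover $\Psi'\in X_S$.

We use Eqs.~(\ref{hop}) and (\ref{Ke}) for each $a$ in turn. For $a=S$ and $a=2$ the result has $E$ excited, so its components can be read separately. The case $a=S$ shows that $X_S$ is invariant under $H'$ and that $X_S\subset X_T$. The case $a=2$ shows that $X_T$ is invariant under $H'$ and $I_2^+$, and that $J_2^+X_T\subset X_S$. For $a=T$ and $x\in X_T$, we remove the terms now known to be in $Y$ and are left with
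\begin{equation}
y=\chi|S,x,e\rangle+\mu_1|2,I_2^-x,e\rangle+\sqrt2g_E|2,x,g\rangle\in Y.\label{y}
\end{equation}
Since $J_1^+y=0$, rule (i) gives $J_1^-y\in Y$. Finally, for $a=0$,
\begin{equation}
K|0,x,e\rangle=\frac{J_1^-y}{\sqrt2}+|0,(H'+z_0)x,e\rangle+\mu_1|S,J_2^-x,e\rangle ,
\end{equation}
so that $J_2^-X_T\subset X_S$ as well.

The nonzero space $X_T$ is thus invariant under $I_2^+$ and $J_2^\pm$. These generate all operators on pair $2$, because $\sigma_{A_2}^+=(J_2^++I_2^+)/2$, $[\sigma_{A_2}^+,J_2^-]=\sigma_{A_2}^z$ and $[\sigma_{A_2}^z,J_2^-]=-2\sigma_{A_2}^-$, and likewise for $B_2$. The invariance now propagates along the chains, as in the control argument of Ref.~\cite{burgarth}. The matrix elements of $H'$ between states of pair $2$ include $\lambda_2\sigma_{A_3}^\pm$, $-\lambda_2\sigma_{B_3}^\pm$ and $\sum_{j\ge3}H_j$, and all of them leave $X_T$ invariant. By induction $X_T$ is invariant under every operator on the pairs $2,\dots,N$, so it contains every $x$.

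To finish we need one more observation.

(iii) {\it A subspace that is invariant under $H'$, and contains $\Psi'$ and the ranges of $J_2^\pm$, contains every $x$.} Its orthogonal complement is invariant under $H'$ and is annihilated by $J_2^\pm$, so all its vectors have pair $2$ in the singlet. By the first line of Eq.~(\ref{hop}), $H'$ preserves this property only if they are also annihilated by $J_3^\pm$. Repeating the step along the chains shows that they are multiples of $\Psi'$, and hence zero.

Rule (iii) applies to $X_S$, so $Y$ contains every vector with $E$ excited. Equation~(\ref{y}) then gives $|2,x,g\rangle\in Y$ for all $x$, and two uses of (i) give $|T,x,g\rangle$ and $|0,x,g\rangle$. By (i) and Eq.~(\ref{Kg}) with $a=2$, $0$ and $S$, the space of those $x$ for which $|S,x,g\rangle\in Y$ contains the ranges of $J_2^\pm$ and is invariant under $H'$. It also contains $\Psi'$, so (iii) applies again. Hence $Y$, and with it $U$, is the whole space. This contradiction proves Eq.~(\ref{main}). The convergence is exponential, since the space is finite dimensional.

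We now turn to the second question. In Ref.~\cite{chen} the only cold reservoir is the vacuum into which $A$ and $B$ themselves decay. {\it Let $A$ and $B$ each decay at the rate $\Gamma=2\gamma>0$. Let them interact with each other and with any finite number of mediating atoms through any Hamiltonian that conserves the total excitation number, and let any of the mediators be exposed to white noise of a common intensity $n_T>0$. Then in every stationary state that commutes with the excitation number, the concurrence of $A$ and $B$ obeys}
\begin{equation}
C<\frac12+\frac{1}{4{\rm e}^{4}}<0.505 .\label{ceiling}
\end{equation}
This covers the stationary state whenever it is unique, and also the long-time average reached from the ground state. Limits for decaying qubits without mediators were studied in Ref.~\cite{sauer}, where the value $1/2$ already appears. Equation~(\ref{ceiling}) shows that noisy mediators cannot raise it appreciably.

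The proof is an entropy balance in the spirit of Ref.~\cite{spohn}. Write the Liouvillean as ${\cal L}_T+{\cal L}_\gamma$, where ${\cal L}_\gamma$ describes the decay of $A$ and $B$. The part ${\cal L}_T$ leaves invariant the product $\theta=\theta_{AB}\otimes\theta_M$ of thermal states in which each atom has the population ratio $n_T/(n_T+1)$. Here $M$ stands for the mediators. Let $\rho$ be stationary and put $\rho^t=\exp(t{\cal L}_\gamma)\rho$. Then $\exp(t{\cal L}_T)\rho^t=\rho+O(t^2)$. The relative entropy $R(\rho\|\theta)={\rm Tr}\,\rho(\ln\rho-\ln\theta)$ cannot increase when the same channel is applied to both arguments \cite{lindblad}, and a change $O(t^2)$ of a state changes its entropy by $O(t^2\ln t)$ \cite{fannes}. Hence $R(\rho\|\theta)\le R(\rho^t\|\theta)+o(t)$. In the identity
\begin{equation}
R(\rho\|\theta)=R(\rho_{AB}\|\theta_{AB})+R(\rho\|\rho_{AB}\otimes\theta_M),
\end{equation}
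the last term cannot increase under a channel on $AB$. It follows that $R(\rho_{AB}\|\theta_{AB})\le R(\rho^t_{AB}\|\theta_{AB})+o(t)$. Since the decay lowers the energy, the von Neumann entropy of $\rho_{AB}^t$ can exceed that of $\rho_{AB}$ by at most $o(t)$.

Let $p_0$ and $p_2$ be the populations of $|0\rangle$ and $|2\rangle$, and let $p_+\ge p_-$ be the eigenvalues of the one-excitation block of $\rho_{AB}$. Under ${\cal L}_\gamma$ they obey $\dot p_0=\Gamma(p_++p_-)$, $\dot p_\pm=\Gamma(p_2-p_\pm)$ and $\dot p_2=-2\Gamma p_2$. We may assume $p_+>0$, since otherwise $C=0$. Filling a zero eigenvalue would raise the entropy as $t\ln(1/t)$, so $p_0>0$, and $p_->0$ unless $p_2=0$. With $\bar p=\sqrt{p_+p_-}$ and $0\ln0=0$, the entropy condition reads
\begin{equation}
p_+\ln\frac{p_+}{p_0}+p_-\ln\frac{p_-}{p_0}\le2p_2\ln\frac{\bar p}{p_2},\label{ent}
\end{equation}
where the right side is zero if $p_2=0$.

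By convexity, the left side is at least $(p_++p_-)\ln(\bar p/p_0)$. By $\ln x\le x/{\rm e}$, the right side is at most $2\bar p/{\rm e}\le(p_++p_-)/{\rm e}$. Thus $\bar p\le{\rm e}^{1/{\rm e}}p_0<{\rm e}^2p_0$. Writing the right side as $4p_2\ln\sqrt{\bar p/p_2}$, we can now bound it by $(4/{\rm e})\sqrt{\bar pp_2}\le4\sqrt{p_0p_2}$. On the left we use $x\ln x\ge x-1$ for the first term and $x\ln x\ge-3x-{\rm e}^{-4}$ for the second. This gives
\begin{equation}
p_+-3p_--4\sqrt{p_0p_2}\le(1+{\rm e}^{-4})p_0 .
\end{equation}
For our block-diagonal state the Wootters concurrence \cite{wootters}, when positive, is $C=2|\langle eg|\rho_{AB}|ge\rangle|-2\sqrt{p_0p_2}$, and $2|\langle eg|\rho_{AB}|ge\rangle|\le p_+-p_-$. Therefore
\begin{equation}
2C\le p_++p_-+(1+{\rm e}^{-4})p_0\le1+{\rm e}^{-4}p_0 .
\end{equation}
If $C>1/2$, then $p_+>1/2$ and so $p_0<1/2$. This proves Eq.~(\ref{ceiling}).

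Our scheme for $N=1$ is also as small as possible. Consider atoms with local reservoirs of the form (\ref{white}) and an excitation-conserving Hamiltonian, and require a unique stationary state in which $A$ and $B$ are maximally entangled. The support of a stationary state is invariant under $G$ and the jump operators \cite{ticozzi}, so neither $A$ nor $B$ can have a reservoir. If only one other atom has reservoirs, they combine into a single white noise and a product thermal state is stationary. At least four atoms are thus needed. With four atoms, exchange couplings and detunings are not enough. The unique stationary state commutes with the excitation number, so after a change of phase the pair is in $|S\rangle$, and the jump operators bring $|S\rangle|g\rangle_D|g\rangle_E$ into the support. For $G$ to keep the pair in $|S\rangle$ when acting on this vector, each mediator must couple equally to $A$ and $B$, and $|S\rangle$ must be an eigenvector of the Hamiltonian of the pair. But then $|S\rangle\langle S|$ is conserved, and the stationary state is not unique. The dispersive term in Eq.~(\ref{H}) removes this obstruction.

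Next we restore the imperfections. Let $Q=1-P$ and
\begin{equation}
\Theta=\int_0^\infty\exp(t{\cal L}^\dagger)Q\,dt,\qquad\tau=\|\Theta\| .
\end{equation}
The time $\tau$ is the longest mean time spent outside the target, and it is finite by Eq.~(\ref{main}). We have ${\cal L}^\dagger\Theta=-Q$ and $0\le\Theta\le\tau Q$. Add to Eq.~(\ref{ME}) a perturbation $\delta{\cal L}$ made of a Hamiltonian $\delta H$ and jump operators $C_i$. In any stationary state of the perturbed equation, $\langle Q\rangle=\langle\delta{\cal L}^\dagger\Theta\rangle$. Each $C_i$ contributes at most $\tau\|C_i\|^2$, as one sees on replacing $\Theta$ by $\Theta-\tau/2$. By the Schwarz inequality, $\delta H$ contributes at most $2\tau\|\delta H\|\langle Q\rangle^{1/2}\le\langle Q\rangle/2+2\tau^2\|\delta H\|^2$. Suppose that all $2N$ atoms of the chains decay at the rate $2\gamma$, and that the reservoir of $E$ has a residual occupation $n_c$. The fidelity $F$ of the chains with $|\Psi\rangle$ then satisfies
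\begin{equation}
1-F\le8\tau(N\gamma+\kappa n_c)+4\tau^2\|\delta H\|^2 .\label{robust}
\end{equation}
The error is at most linear in the unwanted rates and quadratic in any mismatch between the two chains. There is no intrinsic error to be traded against speed, a property that has also been achieved with coherent drives \cite{carvalho,brown}. We have not determined how $\tau$ grows with $N$, so Eq.~(\ref{robust}) is a statement for each fixed $N$ and not a claim of efficiency for long chains.

With spontaneous emission present, the optimal noise intensity seen in Refs.~\cite{plenio,chen} reappears, in analogy with stochastic resonance \cite{gammaitoni}. We can establish this for $N=1$, white noise and $\chi_A=-\chi_B=\chi$ in the limit of weak coupling. Take $g_D,g_E\propto\epsilon$ and $\gamma\propto\epsilon^2$, so that the Liouvillean has the form ${\cal L}_0+\epsilon{\cal L}_1+\epsilon^2{\cal L}_2$. Let $\Pi=\lim_{t\to\infty}\exp(t{\cal L}_0)$, whose range consists of operators with $D$ thermal and $E$ unexcited. Since $\Pi{\cal L}_1\Pi=0$, any limit of stationary states as $\epsilon\to0$ lies in this range and is annihilated by $\Pi({\cal L}_2-{\cal L}_1{\cal L}_0^{-1}{\cal L}_1)\Pi$. This is the usual adiabatic elimination \cite{reiter}. Besides the spontaneous emission, it gives the pair the jump operators $\sqrt{u/2}\,J_1^+$, $\sqrt{d/2}\,J_1^-$ and $\sqrt{2\kappa}\,g_E(\kappa+i\chi Z)^{-1}J_1^-$, where
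\begin{equation}
u=\frac{4g_D^2n_T}{\gamma_D(2n_T+1)^2},\qquad d=\frac{n_T+1}{n_T}\,u .
\end{equation}
The populations of the four states obey closed equations. The noise drives $0\to T\to2$ at the rate $u$ and the reverse steps at the rate $d$. The atom $E$ drives $T\to0$, $2\to S$ and $2\to T$ at the respective rates
\begin{equation}
c=\frac{4g_E^2}{\kappa},\quad
s=\frac{c\,\kappa^2\chi^2}{(\kappa^2+\chi^2)^2},\quad
v=\frac{c\,\kappa^4}{(\kappa^2+\chi^2)^2}.
\end{equation}
Spontaneous emission drives each of $2\to T$, $2\to S$, $T\to0$ and $S\to0$ at the rate $\Gamma$. The balance conditions are $\Gamma p_S=(s+\Gamma)p_2$, $up_T=(d+v+s+2\Gamma)p_2$ and $up_0=(d+c+\Gamma)p_T+\Gamma p_S$. With $F=p_S$ they yield
\begin{align}
\frac1F-1=\frac{\Gamma}{s+\Gamma}\Big[&1+\frac{d+v+2s+3\Gamma}{u}\nonumber\\
&+\frac{(d+c+\Gamma)(d+v+s+2\Gamma)}{u^2}\Big].\label{F}
\end{align}
Now $1/u\propto4n_T+4+1/n_T$ and $d/u=1+1/n_T$. The bracket is therefore a sum of powers of $n_T$ with positive coefficients. It is strictly convex in $\ln n_T$ and diverges at both ends, so for every $\gamma>0$ the fidelity has exactly one maximum as a function of the noise intensity. Weak noise pumps too slowly, and strong noise broadens $D$ until it decouples. As $\gamma\to0$ the peak widens into the plateau $F=1$ of Eq.~(\ref{main}).

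As a possible realization, consider four superconducting qubits. Capacitors provide the exchange couplings, and cross-Kerr interactions between $E$ and the pair provide $\chi$. The qubit $D$ is connected to a warm resistor and $E$ to a cold transmission line. No microwave tone is applied. For $\chi=\kappa$, $n_T=1$ and $c=4u$, Eq.~(\ref{F}) reduces to $1-F\simeq30\Gamma/u$. A ratio $\Gamma/u=10^{-4}$ would then give $F\simeq0.997$ and a concurrence $C\ge2F-1\simeq0.994$, far above the limit (\ref{ceiling}).

In summary, white noise cannot sustain a concurrence of $0.505$ when the decay of the two atoms is the only cold reservoir. One additional decaying atom, coupled to the pair by exchange and by a dispersive shift, removes this limit. In the absence of spontaneous emission of the chains, any Markovian noise that can excite its mediator then prepares $N$ exact singlets, from any initial state and at finite couplings. To our knowledge, earlier thermal schemes reached maximal entanglement only in a limit of their parameters, by heralding, or from special initial states. The result also shows that an autonomous thermal machine with two-body interactions can deterministically produce maximal entanglement of arbitrarily high dimension, which answers that part of the question raised in Ref.~\cite{khandelwal}.

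\end{document}
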